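\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, mathtools, enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spl}{Spl}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tBN}{\widetilde{BN}}

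\title[On the Brill--Noether Theorem for Sheaves on Regular Surfaces]{On the Brill--Noether Theorem for Sheaves on Regular Surfaces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Brill--Noether theorem of Geiger and Kretschmer for simple sheaves on surfaces $X$ with $H^1(X,\OO_X)=0$. It does not use the moduli theory of coherent systems. On a K3 surface, the simplicity of a universal extension shows that the Petri map of a generically globally generated simple sheaf with indecomposable first Chern class is injective. Near such a sheaf, the Brill--Noether loci are therefore pulled back from generic determinantal varieties by a smooth map. The other smoothness statements follow by lifting an extension class. We also point out one degenerate case in which the expected dimension must be computed from the virtual dimension of the moduli space.
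\end{abstract}
\maketitle

\section{Introduction}

\noindent On a smooth curve $C$ of genus $g$, the locus $W^n_d(C)$ of line bundles of degree $d$ with at least $n+1$ independent sections has expected dimension
$$
\rho(g,n,d)=g-(n+1)(g-d+n).
$$
Wherever the Petri map $H^0(L)\otimes H^0(\omega_C\otimes L^\vee)\to H^0(\omega_C)$ is injective, this locus is modelled on a generic determinantal variety, see \cite[Ch.~IV]{ACGH}. This note treats sheaves on surfaces by similarly elementary means.

Let $X$ be a smooth complex projective surface, and let $\Spl(v)$ be the moduli space of pure simple sheaves on $X$ with Chern character $v=(r,c_1,\ch_2)$, where $c_1\in\Pic(X)$. Put
$$
BN^k(v)\coloneqq\{E\in\Spl(v)\colon h^0(E)\geq k\},\qquad
\tBN^k(v)\coloneqq\{E\in\Spl(v)\colon h^0(E)=k\}.
$$
For stable sheaves of minimal degree on a K3 surface, such loci were studied by Yoshioka \cite{Yoshioka}, Markman \cite{Markman} and Leyenson \cite{Leyenson}. Geiger and Kretschmer \cite{GK} recently replaced stability by a condition on sections. They call $E$ \emph{generically $k$-generated} if, for some subspace $V\subseteq H^0(E)$ of dimension $k$, the map $V\otimes\OO_X\to E$ has generic rank $\min(k,r)$. A superscript $\circ$ on either locus above restricts it to these sheaves. They call a nonzero effective class \emph{indecomposable} if it is not a sum of two nonzero effective classes. Write $\ev_E\colon H^0(E)\otimes\OO_X\to E$ for the evaluation map. We reprove their main result \cite[Thms.~1.1 and 4.10]{GK}.

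\begin{theorem}[Geiger--Kretschmer; Theorem~\ref{thm:main}]\label{thm:intro}
Suppose that $H^1(X,\OO_X)=0$.
\begin{enumerate}[(i)]
\item Let $K_X=0$ or $-K_X.c_1\geq\max(p_a(c_1),1)$. The sheaves $E\in\tBN^r(v)^\circ$ for which $\coker(\ev_E)$ is supported on an integral curve in $|c_1|$ form a smooth open subset of the expected dimension, possibly empty.
\item Let $0\leq k<r$ and let $-K_X$ be effective. The sheaves $E\in\tBN^k(v)^\circ$ for which $\coker(\ev_E)$ is simple, and is torsion-free near the base locus of $|-K_X|$, form a smooth open subset of the expected dimension, possibly empty.
\item Let $X$ be a K3 surface, $c_1$ indecomposable and $k\geq\max(\chi(v),r)$. Then $BN^k(v)^\circ$ is normal, and each of its connected components is irreducible of the expected dimension. It has at most as many connected components as $\Spl(k-r-\ch_2,c_1,\ch_2)$.
\item In the situation of (iii), put $g=\frac12c_1^2+1$ and $d=\ch_2+\frac12c_1^2$. If $\rho(g,k-r-1,d)\geq0$, then $BN^k(v)^\circ\neq\emptyset$.
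\end{enumerate}
\end{theorem}

\noindent The \emph{expected dimension} is $\Delta(v)-k(k-\chi(v))$, with $k=r$ in (i), where
$$
\Delta(v)\coloneqq1+\varepsilon-\chi(v,v),\qquad
\varepsilon\coloneqq\begin{cases}1&\text{if }K_X=0,\\0&\text{otherwise.}\end{cases}
$$
The introduction of \cite{GK} writes $\dim\Spl(v)$ in place of $\Delta(v)$. We show that the two agree along all the loci in the theorem, except possibly in (i) when $h^0(\omega_X)>0$ and $c_1$ is the class of a $(-1)$-curve. In that case the formula with $\dim\Spl(v)$ can fail (Example~\ref{example}). The formula with $\Delta(v)$, which is then the one in \cite[Cor.~3.8]{GK}, still holds.

\medskip
\noindent The proof in \cite{GK}, the only earlier one in this generality that we know of, constructs a stack of coherent systems and refines He's obstruction theory \cite{He} for it. For (iii) it then passes twice through a correspondence with sheaves of rank zero, and finally compares each Brill--Noether locus with its open stratum by a dimension count. We replace these steps by two direct arguments.

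For (iii), let $0\to\OO_X^s\to G\to E\to0$ be the universal extension of $E$. The Petri map of $E$ is a connecting homomorphism of this sequence, and its kernel is $\Hom(G,G)/\CC$. Since $G$ is simple, the kernel vanishes. This holds at every point of $BN^k(v)^\circ$, including the singular ones. It therefore gives normality, the dimension and the density of the open stratum at once. For (i) and (ii), a deformation of $E$ that keeps all sections is an extension of a deformation of $\coker(\ev_E)$ by a trivial bundle. We check that neither the cokernel nor the extension class is obstructed.

The ingredients have precedents, and our contribution is the shorter route. Lemma~\ref{lem:simplicity} adapts Lazarsfeld's argument \cite[Lemma~1.3]{Lazarsfeld}. It draws from a single dichotomy what we need of \cite[Prop.~2.3, Lemmas~2.8 and~2.9]{GK}. The simplicity of the universal extension is used to control obstructions for coherent systems by Kawai--Yoshioka \cite{KY} and, following them, in \cite[Thm.~3.20]{GK}. For stable sheaves of minimal degree, the determinantal picture and the Grassmann bundle of Proposition~\ref{prop:components} go back to Markman \cite{Markman} and Yoshioka \cite{Yoshioka}. Related Grassmann bundles of simple sheaves appear in \cite{FM}. The use of an anticanonical section in (i) and (ii) comes from \cite[Thm.~3.21]{GK}. No result of these papers is assumed below.

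\medskip
\noindent Section~\ref{sec:prelim} states the classical facts that we use and proves the simplicity lemma. Section~\ref{sec:local} contains the two infinitesimal arguments. Section~\ref{sec:BN} deduces the theorem.

\section{Preliminaries}\label{sec:prelim}

\noindent This section fixes notation and studies extensions and quotients by trivial bundles.

\subsection{Notation and conventions}
\begin{itemize}
\item Throughout, $X$ is a smooth connected projective surface over $\CC$ with $H^1(X,\OO_X)=0$. Thus $K_X=0$ means that $X$ is a K3 surface. All sheaves are coherent.
\item A \emph{trivial bundle} is a sheaf $\OO_X^n$ with $n\geq0$. The zero divisor counts as effective.
\item As in \cite{GK}, a sheaf $F$ is \emph{ggg} (generically globally generated) if $\coker(\ev_F)$ is torsion. Torsion sheaves and quotients of ggg sheaves are ggg.
\item For $k\geq r$, the locus $BN^k(v)^\circ$ consists of the ggg members of $BN^k(v)$. For $k\leq r$, the locus $\tBN^k(v)^\circ$ consists of the members $E$ of $\tBN^k(v)$ with $\ev_E$ injective.
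\item We write $\chi(F,F')=\sum(-1)^i\ext^i(F,F')$. This number depends only on the Chern characters. On a K3 surface, $\chi(v)=2r+\ch_2$.
\end{itemize}

\subsection{Classical results}
Besides Serre duality and the basic theory of flat families, we use the following facts. The last two are needed only for part (iv).
\begin{enumerate}[(A)]
\item The algebraic space $\Spl(v)$ is locally of finite type and has a universal sheaf \'etale locally \cite[Thm.~7.4]{AK}. Its tangent space at $E$ is $\Ext^1(E,E)$. A simple sheaf $F$, pure or not, has unobstructed deformations if $\Ext^2(F,F)=0$ or if $X$ is a K3 surface \cite{Mukai}. In particular, on a K3 surface $\Spl(v)$ is smooth of pure dimension $\Delta(v)$.
\item Let $V,W$ be finite-dimensional vector spaces, put $\chi=\dim V-\dim W$, and let $\max(0,\chi)\leq k\leq\dim V$. Let $D_k\subseteq\Hom(V,W)$ be the subscheme, defined by minors, of maps whose kernel has dimension at least $k$. Then $D_k$ is integral and normal of codimension $k(k-\chi)$, and the maps whose kernel has dimension exactly $k$ are dense in it \cite[Ch.~II]{ACGH}.
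\item (Kempf, Kleiman--Laksov.) If $n\geq0$ and $\rho(g,n,d)\geq0$, then $W^n_d(C)\neq\emptyset$ for every smooth projective curve $C$ of genus $g$ \cite[Ch.~V, \S1]{ACGH}.
\item A non-empty complete linear system on a K3 surface has no base points outside its fixed components \cite[Cor.~3.2]{SD}.
\end{enumerate}

\subsection{A simplicity lemma}

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}[(i)]
\item Let $0\to\OO_X^n\to F\to F'\to0$ be exact. Then $h^0(F)=h^0(F')+n$, and $F$ is ggg if and only if $F'$ is. Moreover, $F$ has a nonzero subsheaf of finite length if and only if $F'$ has one.
\item If $N$ is ggg, then $c_1(N)$ is effective. If in addition $c_1(N)=0$, then $N$ is the direct sum of a trivial bundle and a sheaf of finite length.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T$ of finite length, Serre duality gives $\Ext^1(T,\OO_X)=H^1(T\otimes\omega_X)^\vee=0$.

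(i) All sections of $F'$ lift to $F$ because $H^1(\OO_X)=0$, which proves the first two claims. A subsheaf of finite length of $F$ injects into $F'$. A subsheaf of finite length of $F'$ lifts to $F$ by the vanishing above.

(ii) Choose a map $\OO_X^n\to N$ that is an isomorphism at the generic point. It is injective with torsion cokernel $T$. Hence $c_1(N)=c_1(T)$ is the class of the divisorial part of the support of $T$, counted with multiplicities. If this class is zero, then $T$ has finite length and the extension splits.
\end{proof}

\begin{lemma}[Simplicity Lemma]\label{lem:simplicity}
Let $F$ be a ggg sheaf with $c_1(F)$ indecomposable. The following are equivalent:
\begin{enumerate}[(a)]
\item $F$ is pure and simple;
\item $\Hom(F,\OO_X)=0$, and $F$ has no nonzero subsheaf of finite length.
\end{enumerate}
If they hold, then $V\otimes\OO_X\to F$ has generic rank $\min(\dim V,\rk F)$ for every subspace $V\subseteq H^0(F)$.
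\end{lemma}

\begin{proof}
Since $c_1(F)\neq0$, the support of $F$ has positive dimension. Assume (a). Purity excludes nonzero subsheaves of finite length. A nonzero map $F\to\OO_X$ is nonzero on some global section, so it is a split surjection. Simplicity would then force $F\simeq\OO_X$, whereas $c_1(F)\neq0$.

Assume (b), and let $N\subseteq F$ be a ggg subsheaf. By Lemma~\ref{lem:basic}(ii), both $c_1(N)$ and $c_1(F/N)$ are effective, so one of them vanishes. The same lemma and (b) now give
\begin{equation}\label{eq:dichotomy}
N\text{ is a trivial bundle,}\quad\text{or}\quad F/N\text{ has finite length.}
\end{equation}
We apply \eqref{eq:dichotomy} three times.

First let $N$ be the torsion subsheaf. Then $F$ is torsion-free or torsion, and in both cases it is pure.

Next let $N$ be the image of a nonzero endomorphism. It is not a trivial bundle, since $\Hom(F,\OO_X)=0$. So every nonzero endomorphism is surjective outside a finite set, and the composite of two of them is nonzero. Thus $\Hom(F,F)$ is a finite-dimensional $\CC$-algebra without zero divisors, and it equals $\CC$.

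Finally let $N$ be the image of $V\otimes\OO_X\to F$. Either $\rk N=\rk F$, or $N$ is trivial and $\rk N=h^0(N)\geq\dim V$.
\end{proof}

A basis $e_1,\dots,e_s$ of $\Ext^1(E,\OO_X)$ defines the \emph{universal extension}
\begin{equation}\label{eq:universal}
0\to\OO_X^s\to G\to E\to0
\end{equation}
of a sheaf $E$, whose class is $(e_1,\dots,e_s)$. On a K3 surface we have $s=h^1(E)$.

\begin{lemma}\label{lem:operations}
Let $E$ be a pure simple ggg sheaf with $c_1(E)$ indecomposable.
\begin{enumerate}[(i)]
\item The universal extension $G$ is pure, simple and ggg, and $\Hom(G,\OO_X)=\Ext^1(G,\OO_X)=0$.
\item If $U\subseteq H^0(E)$ has dimension at most $\rk E$, then $U\otimes\OO_X\to E$ is injective, and its cokernel is pure, simple and ggg.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(E,\OO_X)=0$ by Lemma~\ref{lem:simplicity}, and $H^1(\OO_X)=0$. So \eqref{eq:universal} gives an exact sequence
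$$
0\to\Hom(G,\OO_X)\to\CC^s\xrightarrow{\ \sim\ }\Ext^1(E,\OO_X)\to\Ext^1(G,\OO_X)\to0,
$$
which proves the vanishings in (i). The injectivity in (ii) is the last claim of Lemma~\ref{lem:simplicity}. The cokernel has no nonzero map to $\OO_X$, because $E$ has none. By Lemma~\ref{lem:basic}(i), both $G$ and this cokernel are ggg and have no nonzero subsheaf of finite length. Their first Chern class is $c_1(E)$, so Lemma~\ref{lem:simplicity} applies to them.
\end{proof}

\section{The Local Structure of Brill--Noether Loci}\label{sec:local}

\noindent We recall the local equations of $BN^k(v)$ and then prove the two statements on which the theorem rests.

\subsection{Determinantal structure}\label{sec:determinantal}
Let $E\in\Spl(v)$, and let $(S,0)$ be an affine \'etale neighborhood of $E$ with a universal family $(E_t)_{t\in S}$. After shrinking $S$, a complex of finite free $\OO_S$-modules computes the cohomology of this family after any base change \cite[\S5]{Mumford}. Shrinking again and splitting off an acyclic summand, we may assume that its differentials vanish at $0$. The complex then reads
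$$
H^0(E)\otimes\OO_S\xrightarrow{\ \delta\ }H^1(E)\otimes\OO_S\longrightarrow H^2(E)\otimes\OO_S.
$$
We regard $\delta$ as a morphism
$$
\delta\colon S\to\Hom(H^0(E),H^1(E)),\qquad\text{so that }\ H^0(E_t)=\ker\delta(t).
$$
In this chart $BN^k(v)$, with its usual determinantal scheme structure, is $\delta^{-1}(D_k)$. The derivative of $\delta$ at $0$ in a direction $\xi$ is the connecting map $H^0(E)\to H^1(E)$ of the corresponding first-order deformation. Up to sign, the differential of $\delta$ at $0$ is therefore
$$
\mu_E\colon\Ext^1(E,E)\to\Hom(H^0(E),H^1(E)),\qquad\mu_E(\xi)(\sigma)=\xi\circ\sigma.
$$

For $k=h^0(E)$, the stratum $\tBN^k(v)$ is the zero scheme of $\delta$, and its tangent space at $E$ is $\ker\mu_E$. By Nakayama's lemma, a deformation of $E$ over an Artin local ring lies in this stratum if and only if all sections of $E$ extend to it.

\subsection{The Petri map on a K3 surface}

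\begin{proposition}\label{prop:petri}
Let $X$ be a K3 surface, and let $E$ be a pure simple ggg sheaf with $c_1(E)$ indecomposable. Then $H^2(E)=0$ and $\mu_E$ is surjective.
\end{proposition}

\begin{proof}
By Serre duality and Lemma~\ref{lem:simplicity}, $H^2(E)^\vee=\Hom(E,\OO_X)=0$. Serre duality also identifies $H^1(E)^\vee$ with $\Ext^1(E,\OO_X)$, and $\Ext^1(E,E)$ with its own dual. Since $\tr(e\circ\xi\circ\sigma)=\tr(\sigma\circ e\circ\xi)$, the transpose of $\mu_E$ is, up to sign, the \emph{Petri map}
$$
H^0(E)\otimes\Ext^1(E,\OO_X)\to\Ext^1(E,E),\qquad\sigma\otimes e\mapsto\sigma\circ e.
$$
Applying $\Hom(-,E)$ to \eqref{eq:universal} gives the exact sequence
$$
0\to\Hom(E,E)\to\Hom(G,E)\to H^0(E)^{\oplus s}\to\Ext^1(E,E).
$$
Its last arrow sends $(\sigma_i)$ to $\sum\sigma_i\circ e_i$, so it is the Petri map. Applying $\Hom(G,-)$ to \eqref{eq:universal} and using Lemma~\ref{lem:operations}(i) gives $\Hom(G,E)\simeq\Hom(G,G)=\CC$. Hence the first arrow is bijective, and the Petri map is injective.
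\end{proof}

\subsection{Sheaves with injective evaluation map}

\begin{proposition}\label{prop:lifting}
Let $E\in\tBN^k(v)$, and assume that $\ev_E$ is injective with simple cokernel $Q$. If $K_X\neq0$, assume also that there is a map $j\colon Q\otimes\omega_X\to Q$ that is injective but not surjective. Then $\tBN^k(v)$ is smooth of dimension $\Delta(v)-k(k-\chi(v))$ at $E$.
\end{proposition}

\begin{proof}
Consider the sequence
\begin{equation}\label{eq:evaluation}
0\to\OO_X^k\to E\to Q\to0.
\end{equation}
We have $H^0(Q)=0$ by Lemma~\ref{lem:basic}(i). Since $Q\otimes\omega_X$ embeds in $Q$, also $H^0(Q\otimes\omega_X)=0$. If $K_X\neq0$, then for any $f\colon Q\to Q\otimes\omega_X$ the endomorphism $j\circ f$ is a scalar that is not surjective, so $f=0$. Serre duality now gives the first two of the equalities
\begin{equation}\label{eq:vanishing}
\ext^2(Q,\OO_X)=0,\qquad\ext^2(Q,Q)=\varepsilon,\qquad\ext^2(Q,E)=\varepsilon.
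\end{equation}
The third follows from them and \eqref{eq:evaluation}. By (A), the sheaf $Q$ is unobstructed.

\emph{Smoothness.} Let $A'\to A$ be a surjection of Artin local $\CC$-algebras with one-dimensional kernel, and write $X_A=X\times\Spec A$. Let $E_A$ be a deformation of $E$ in $\tBN^k(v)$. Extending the sections of $E$ gives a map $\OO_{X_A}^k\to E_A$ that is injective on the closed fiber. It is therefore injective, and its cokernel $Q_A$ is flat over $A$. Lift $Q_A$ to a flat deformation $Q_{A'}$. Apply $\Hom(Q_{A'},-)$ to $0\to\OO_X^k\to\OO_{X_{A'}}^k\to\OO_{X_A}^k\to0$. By flatness and adjunction, we obtain an exact sequence
$$
\Ext^1_{X_{A'}}(Q_{A'},\OO_{X_{A'}}^k)\to\Ext^1_{X_A}(Q_A,\OO_{X_A}^k)\to\Ext^2_X(Q,\OO_X^k)=0.
$$
So $E_A$ lifts to an extension $E_{A'}$ of $Q_{A'}$ by $\OO_{X_{A'}}^k$. This sheaf is flat over $A'$, and all sections of $E$ extend to it. Hence $\tBN^k(v)$ is smooth at $E$.

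\emph{Dimension.} Applying $\Hom(-,E)$ to \eqref{eq:evaluation} gives
$$
0\to\Hom(Q,E)\to\Hom(E,E)\to H^0(E)^{\oplus k}\to\Ext^1(Q,E)\to\ker\mu_E\to0.
$$
By \eqref{eq:vanishing} and the equality $\chi(Q,E)=\chi(v,v)-k\chi(v)$, we get
\[
\dim\ker\mu_E=1-k^2+\varepsilon-\chi(Q,E)=\Delta(v)-k(k-\chi(v)).\qedhere
\]
\end{proof}

\section{Brill--Noether Theorem for Regular Surfaces}\label{sec:BN}

\noindent We first draw the consequences of Proposition~\ref{prop:petri} and then assemble the theorem.

\begin{proposition}\label{prop:normal}
Let $X$ be a K3 surface, $c_1$ indecomposable and $k\geq\max(\chi(v),r)$. Then $BN^k(v)^\circ$ is open in $BN^k(v)$. It is normal of pure codimension $k(k-\chi(v))$ in $\Spl(v)$, and it contains $\tBN^k(v)^\circ$ as a dense open subset.
\end{proposition}

\begin{proof}
Let $E\in BN^k(v)^\circ$, and take $S$ and $\delta$ as in Section~\ref{sec:determinantal}. The pairs $(t,V)$ with $V\subseteq\ker\delta(t)=H^0(E_t)$ form a closed subset of $S\times\Gr(k,H^0(E))$. Those for which $V$ fails to generate $E_t$ generically form a smaller closed subset. Its image in $S$ is closed, and it misses $0$ by the last claim of Lemma~\ref{lem:simplicity}. So all members of $BN^k(v)$ near $E$ are ggg, which proves openness.

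The scheme $S$ is smooth by (A). By Proposition~\ref{prop:petri}, we have $h^0(E)-h^1(E)=\chi(v)$, and $\delta$ is a smooth morphism near $0$. Normality, codimension and density are preserved under smooth pullback, so the other claims follow from (B).
\end{proof}

\begin{proposition}\label{prop:components}
In the situation of Proposition~\ref{prop:normal}, put $s=k-\chi(v)$ and
$$
w=(r+s,c_1,\ch_2)=(k-r-\ch_2,c_1,\ch_2).
$$
Then $\tBN^k(v)^\circ$ is the image of a Grassmann bundle over an open subset of $\Spl(w)$. Consequently, $BN^k(v)^\circ$ has at most as many connected components as $\Spl(w)$.
\end{proposition}

\begin{proof}
We have $\chi(w)=k+s\geq r+s$. By Proposition~\ref{prop:normal}, the locus $M\coloneqq\tBN^{k+s}(w)^\circ$ is locally closed of pure codimension zero in the smooth space $\Spl(w)$, so it is open. \'Etale locally on $M$, the spaces $H^0(G)$ form a vector bundle. The associated bundles of Grassmannians $\Gr(s,H^0(G))$ glue to a space $P\to M$, because the automorphisms of $G$ are scalars.

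For $(G,U)\in P$, the map $U\otimes\OO_X\to G$ is injective by Lemma~\ref{lem:operations}(ii), so its cokernel varies in a flat family. The same lemma and Lemma~\ref{lem:basic}(i) show that we obtain a morphism
$$
P\to\tBN^k(v)^\circ,\qquad(G,U)\mapsto G/(U\otimes\OO_X).
$$
It is surjective. Indeed, any $E\in\tBN^k(v)^\circ$ has $h^2(E)=0$ and hence $h^1(E)=s$, so its universal extension lies in $M$ by Lemmas~\ref{lem:operations}(i) and~\ref{lem:basic}(i).

Each connected component of $\Spl(w)$ is irreducible, so the part of $P$ over it is irreducible or empty. The images of these parts cover a dense subset of $BN^k(v)^\circ$, which gives the bound.
\end{proof}

\begin{theorem}[Brill--Noether Theorem]\label{thm:main}
Statements (i)--(iv) of Theorem~\ref{thm:intro} hold. Moreover, $\Spl(v)$ is smooth of dimension $\Delta(v)$ at every point of the loci in (i)--(iii), except possibly in (i) when $h^0(\omega_X)>0$ and $c_1$ is the class of a $(-1)$-curve.
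\end{theorem}

\begin{proof}
For $k\leq r$, the sheaves $Q=\coker(\ev_E)$ form, \'etale locally, a flat family over the open subset $\tBN^k(v)^\circ$ of $\tBN^k(v)$. Integrality of the support divisor, simplicity, and torsion-freeness along a fixed closed subset of $X$ are open conditions in such a family (for the last, see \cite[12.1.1]{EGA}). So the loci in (i) and (ii) are open, and it suffices to check the hypotheses of Proposition~\ref{prop:lifting} at their points.

\smallskip
(i) Let $C\in|c_1|$ be the integral curve that supports $Q$. Since $c_1(Q)=[C]$, the sheaf $Q$ has length one at the generic point of $C$. It has no nonzero subsheaf of finite length by Lemma~\ref{lem:basic}(i). Hence $Q$ is a torsion-free $\OO_C$-module of rank one, and in particular it is simple. Suppose $K_X\neq0$. Then $\chi(\omega_X^\vee|_C)=-K_X.C+1-p_a(C)\geq1$, so $\omega_X^\vee|_C$ has a nonzero section. This section vanishes somewhere, because $-K_X.C\geq1$. Multiplication by it is the required map $j$.

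\smallskip
(ii) Here $Q$ is simple by assumption. Suppose $K_X\neq0$. No associated point of $Q$ lies in the base locus of $|-K_X|$, so a general section of $\omega_X^\vee$ vanishes at none of these finitely many points. Multiplication by it is therefore an injection $j\colon Q\otimes\omega_X\to Q$. It is not surjective, because the section has zeros and $Q$ is supported on all of $X$.

\smallskip
(iii) The connected components of a normal space are irreducible. So (iii) follows from (A) and Propositions~\ref{prop:normal} and~\ref{prop:components}.

\smallskip
(iv) All members of $|c_1|$ are integral of arithmetic genus $g$. If $g=0$, they are smooth. If $g\geq1$, then $\dim|c_1|\geq1$ by Riemann--Roch, so $|c_1|$ has no fixed component, and its general member is smooth by (D) and Bertini's theorem. Fix a smooth $C\in|c_1|$. By (C), there is a line bundle $L$ of degree $d$ on $C$ with $h^0(L)\geq k-r$; for $k=r$, any $L$ of degree $d$ will do. As a sheaf on $X$, it is pure, simple and ggg, with Chern character $(0,c_1,\ch_2)$. Its universal extension has rank
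$$
h^1(L)=h^0(L)-\ch_2\geq k-r-\ch_2=r+k-\chi(v)\geq r.
$$
Divide this extension by $h^1(L)-r$ independent sections. By Lemmas~\ref{lem:operations} and~\ref{lem:basic}(i), the quotient is a ggg sheaf $E\in\Spl(v)$ with $h^0(E)=h^0(L)+r\geq k$.

\smallskip
It remains to prove the claim about $\Spl(v)$. By (A), we may assume $K_X\neq0$, and it suffices to show that $\Ext^2(E,E)=0$. In (ii), an anticanonical section embeds $E\otimes\omega_X$ as a proper subsheaf of the simple sheaf $E$, so $\Ext^2(E,E)^\vee=\Hom(E,E\otimes\omega_X)=0$. In (i), suppose first that $h^0(\omega_X)=0$. Then \eqref{eq:evaluation} gives $H^2(E)=0$, so $\Ext^2(E,E)$ is a quotient of $\Ext^2(Q,E)$, which vanishes by \eqref{eq:vanishing}. If instead $K_X$ is effective, then $K_X.C<0$ forces $C^2<0$, and $C$ is a $(-1)$-curve by adjunction.
\end{proof}

The exception in the last claim does occur.

\begin{example}\label{example}
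Let $X$ be the blow-up of a K3 surface at a point, with exceptional curve $C=K_X$, and let $v=(1,C,-\frac32)$. The hypothesis of (i) holds, since $-K_X.C=1$ and $p_a(C)=0$. The points of $\Spl(v)$ are the sheaves $\mathcal I_p(C)$ with $p\in X$, and $\chi(v)=1$. So for $k=1$ we have $\dim\Spl(v)-k(k-\chi(v))=2$. However, $\mathcal I_p(C)$ has a nonzero section exactly when $p\in C$. The locus in (i) is thus the curve $C$, in agreement with $\Delta(v)=1$.
\end{example}

\begin{remark}
The converse of (iv) also follows. If $BN^k(v)^\circ\neq\emptyset$, then $\Spl(w)\neq\emptyset$ by Proposition~\ref{prop:components}. Its dimension is
$$
\Delta(w)=2g-2(k-r)(k-r-\ch_2)=2\rho(g,k-r-1,d),
$$
so $\rho(g,k-r-1,d)\geq0$. This is the numerical argument of \cite{Lazarsfeld}.
\end{remark}

\end{document}
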